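\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alg}[thm]{Algorithm}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Permutations generated by stacks in series]
{Permutations generated by a stack of\\ any depth and an infinite stack in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite $k$, we prove that the set of permutations generated by a stack of depth $k$ and an infinite stack in series is encoded by a deterministic context-free language, and that the same holds for its basis. Both therefore have algebraic generating functions. We give a canonical generating algorithm that runs in linear time, and show that the number of permutations of length $n$ is asymptotic to $c_k\gamma_k^nn^{-3/2}$. Finite depth is necessary: the permutations generated by two infinite stacks in series are not counted by any unambiguous context-free language.
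\end{abstract}

\maketitle

\section{Introduction}

Pass the tokens $1,2,\ldots,n$ through a stack $A$ of depth $k$, then through an infinite stack $B$, and record the order in which they come out. Depth $k$ means that $A$ holds at most $k$ tokens at once, counting one that is only passing through. We allow $k=\infty$. Write $S_k$ for the set of permutations obtained, $\mathcal B_k$ for its basis, $s_k(n)$ for the number of its members of length $n$, and $\gamma_k=\lim s_k(n)^{1/n}$.

Elder \cite{Elder} proved that $\mathcal B_2$ consists of 20 permutations, and gave a canonical algorithm generating $S_2$. In Theorem \ref{thm:main} we extend this to every finite $k$. The algorithm (Algorithm \ref{alg}) takes linear time. The finite list becomes a deterministic pushdown automaton, computable from $k$, that accepts exactly one word for each basis element. For $k\ge4$ no finite automaton accepts these words. In Theorem \ref{thm:count} we show that $S_k$ has an unambiguous context-free encoding \emph{if and only if} $k$ is finite. We find the asymptotic form of $s_k(n)$ for finite $k$, and prove that
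\[
\sum_n n\,s_\infty(n)\,\gamma_\infty^{-n}<\infty,\qquad
0<\gamma_\infty-\gamma_k=O\!\left(\frac{\log k}{\sqrt k}\right).
\]

The subject begins with Knuth \cite{Knuth}, who showed that $\mathcal B_1=\{312\}$. Murphy \cite{Murphy} showed that $\mathcal B_\infty$ is infinite. After \cite{Elder}, the closest work is in two papers. Elder, Lee and Rechnitzer \cite{ELR} found a context-free encoding of $S_2$ and its algebraic generating function, with $\gamma_2=2+2\sqrt5$. Elder and Goh \cite{EG}, working with the inverse permutations, proved that $\mathcal B_k$ is infinite for all $k\ge3$. For $k\ge3$ we know of no earlier description of the whole basis and no earlier proof of algebraicity. When both stacks are finite, the set and its basis are regular \cite{ALT,AAR}.

For two infinite stacks, membership is decidable in polynomial time \cite{PR}, and numerical bounds on $\gamma_\infty$ are given in \cite{AAL}. Series analysis by Elvey Price and Guttmann \cite{EPG} suggests that $s_\infty(n)\gamma_\infty^{-n}$ decays roughly like $n^{-5/2}$, which agrees with our bound.

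We borrow several ideas. Braunfeld \cite{Br} used monadic second-order logic to select a least encoding and to describe a basis, for geometric grid classes and finite automata. Jel\'{\i}nek and Opler \cite{JO} studied this logic on permutations of bounded tree-width. The factorization in Section \ref{sec:count} is modelled on Kesten's irreducible bridges \cite{Kesten}, and the differential inequality there is of the kind used in mean-field bounds for lattice trees.

Our constructions are effective but not practical, and we do not obtain an explicit generating function for $k=3$. We also leave open whether the basis words form a regular language when $k=3$, and whether the generating function of $S_\infty$ is algebraic.

Section \ref{sec:prelim} sets up notation and states the results we quote. Sections \ref{sec:alg} and \ref{sec:basis} treat the algorithm and the basis. Section \ref{sec:count} gives the asymptotics for finite $k$, and Section \ref{sec:inf} deals with two infinite stacks.

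\section{Preliminaries}\label{sec:prelim}

Containment, closed sets and bases are defined as in \cite{Elder}. For tokens of a permutation $\sigma$, we have $a<b$ if $a$ is input before $b$, and we write $a\lhd b$ if $a$ is output before $b$. The \emph{direct sum} $\sigma\oplus\tau$ is $\sigma$ followed by a copy of $\tau$ whose values are raised by the length of $\sigma$.

As in \cite{Elder}, we record a run as a word in the moves $\rho$ (input to $A$), $\lambda$ ($A$ to $B$, called a \emph{transfer}) and $\mu$ ($B$ to output). A \emph{$k$-codeword} is a word of legal moves that begins and ends with empty stacks and never has more than $k$ tokens on $A$. Erasing the three letters of one token leaves a $k$-codeword, so $S_k$ is closed. Concatenating codewords gives direct sums, so $s_k(n)$ is nondecreasing and supermultiplicative. Since $s_k(n)\le27^n$, the limit $\gamma_k$ exists, and $s_k(n)\le\gamma_k^n$.

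Given a run, write $a\prec b$ if $a$ is transferred before $b$. By Knuth's theorem, tokens reaching $B$ in the order $\prec$ can leave in the order $\lhd$ if and only if
\begin{equation}\label{eq:K}
\text{there are no tokens with } a\prec b\prec c \text{ and } c\lhd a\lhd b .
\end{equation}
In that case the sequence of $\lambda$ and $\mu$ moves is unique.

Let $k$ be finite. A \emph{profile} is a map $h:\{1,\ldots,n\}\to\{1,\ldots,k\}$ with $h(1)=1$ and $h(a+1)\le h(a)+1$. We read $h(a)$ as the height of $A$ just after $a$ enters. Profiles then correspond bijectively to the possible sequences of $\rho$ and $\lambda$ moves. For $a<b$ we have $a\prec b$ exactly when $a$ leaves $A$ before $b$ enters, so
\begin{equation}\label{eq:prec}
a\prec b \iff h(c)\le h(a)\text{ for some $c$ with } a<c\le b .
\end{equation}
Call $h$ \emph{feasible} for $\sigma$ if the order it defines satisfies \eqref{eq:K}.

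\begin{lem}\label{lem:profile}
A permutation $\sigma$ lies in $S_k$ if and only if it has a feasible profile. Each feasible profile belongs to exactly one codeword for $\sigma$ with no factor $\rho\mu$.
\end{lem}
\pf
The profile of a run generating $\sigma$ is feasible. Conversely, a feasible profile determines the subword in $\rho,\lambda$ and, by Knuth's theorem, the subword in $\lambda,\mu$. The moves $\rho$ and $\mu$ act on different stacks, so every word with these two subwords generates $\sigma$. The only freedom is the order of the $\rho$s and $\mu$s between successive $\lambda$s, and exactly one choice avoids $\rho\mu$.
\epf

The \emph{canonical codeword} of $\sigma\in S_k$ is the word that Lemma \ref{lem:profile} assigns to its lexicographically least feasible profile. For example, when $k=2$ the permutation $52314$ has least feasible profile $1,1,2,1,2$ and canonical codeword $\rho\lambda\,\rho\rho\lambda\lambda\,\rho\rho\lambda\,\mu\mu\mu\mu\,\lambda\mu$.

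By a \emph{formula} we mean one of monadic second-order logic, in which we may quantify over elements and over sets of elements. For a permutation, the elements are the tokens and the relations are $<$ and $\lhd$. For a word, the elements are the positions. A formula may then refer to their letters, their order, and the matching obtained by reading $\lambda$ as an opening bracket and $\mu$ as a closing bracket. We also allow a second closing letter $\bar\mu$. We use three known results.

\begin{thm}[Alur and Madhusudan \cite{AM}]\label{thm:AM}
From a sentence about words with such a matching, one can construct a deterministic pushdown automaton that accepts exactly the well-matched words satisfying it.
\end{thm}

\begin{thm}[Bodlaender \cite{Bod}; Flum, Frick and Grohe \cite{FFG}]\label{thm:tw}
Fix $t$ and a formula $\phi(X_1,\ldots,X_k)$ about directed graphs with coloured edges. One can decide in linear time whether a graph has tree-width at most $t$. If it does, one can list the tuples of vertex sets satisfying $\phi$, in time linear in the size of the graph plus the size of the list.
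\end{thm}

\begin{thm}[Chomsky and Sch\"utzenberger \cite{CS}; Banderier and Drmota \cite{BD}]\label{thm:BD}
Suppose an unambiguous context-free language has $\ell(n)$ words of length $n$. Then $\sum\ell(n)x^n$ is algebraic over $\mathbb Q(x)$. There is also an integer $q$ such that, on each residue class modulo $q$, either $\ell(n)$ is eventually zero or $\ell(n)\sim Cg^nn^\alpha$ with $C,g>0$ and $\alpha\ge-3/2$. The constants may depend on the class.
\end{thm}

The language of a deterministic pushdown automaton is unambiguous, so Theorem \ref{thm:BD} applies to it.

\section{The algorithm}\label{sec:alg}

Throughout this section $k$ is finite. A competing run can be described by colouring the tokens with $k$ colours, so one formula can compare a run with all its competitors.

\begin{lem}\label{lem:formula}
There is a formula $\mathrm{Least}(H_1,\ldots,H_k)$ about permutations which says that the sets $H_i$ are the level sets $h^{-1}(i)$ of the least feasible profile $h$. There are also sentences expressing membership of $S_k$ and of $\mathcal B_k$.
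\end{lem}
\pf
Once $h$ is given by its level sets, the definition of a profile and the conditions \eqref{eq:prec} and \eqref{eq:K} quantify only over tokens. So does the lexicographic comparison of two profiles. The formula $\mathrm{Least}$ says that $h$ is feasible, and that no $k$ sets describe a smaller feasible profile. Membership of $S_k$ is the existence of a feasible profile. Membership of $\mathcal B_k$ says that this last sentence fails, but that for each token $a$ it holds when the quantifiers are restricted to the tokens other than $a$.
\epf

\begin{lem}\label{lem:canon}
One can construct a deterministic pushdown automaton that accepts exactly the canonical codewords of the members of $S_k$.
\end{lem}
\pf
The height of $A$ after each position of a word can be described by $k+1$ sets of positions, subject to the evident rule for each letter. So a sentence can say that a well-matched word is a $k$-codeword.

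Represent each token by the position of its $\rho$. If this letter raises the height of $A$ to $i$, then the token has profile value $i$, and its $\lambda$ is the first later letter that lowers the height to $i-1$. Its $\mu$ is the position matched with that $\lambda$. Thus $<$, $\lhd$ and the profile of the word are all defined by formulas about the word.

Substitute these formulas into $\mathrm{Least}$, and add the condition that there is no factor $\rho\mu$. The resulting sentence defines the canonical codewords, and Theorem \ref{thm:AM} applies.
\epf

Let $G(\sigma)$ be the graph on the tokens with an edge of one colour from each token to the next one input, and an edge of another colour from each token to the next one output.

\begin{lem}\label{lem:width}
If $\sigma\in S_k$ then $G(\sigma)$ has tree-width at most $3k+8$.
\end{lem}
\pf
Take the positions of a $k$-codeword for $\sigma$ as vertices. Join consecutive positions, and join each $\lambda$ to its $\mu$. This graph is outerplanar, so it has a tree decomposition with bags of size at most $3$.

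Now add extra edges from each $\rho$ to its $\lambda$, from each $\rho$ to the next $\rho$, and from each $\mu$ to the next $\mu$. For each extra edge $pq$ with $p<q$, add $p$ to every bag that originally contained a position in $(p,q]$. Since $p,p+1,\ldots,q$ is a path, the bags containing $p$ still form a subtree. A position lies in $(p,q]$ for at most $k+2$ extra edges, so the new bags have size at most $3(k+3)$. Contracting the three positions of each token gives a graph containing $G(\sigma)$.
\epf

\begin{alg}\label{alg}
Given a permutation $\sigma$, do the following.
\begin{enumerate}
\item If $G(\sigma)$ has tree-width greater than $3k+8$, reject.
\item Use Theorem \ref{thm:tw} to find the least feasible profile $h$. If there is none, reject.
\item Until all tokens are output, make the first move in this list that applies: $\mu$, if the top token of $B$ is the next one required; $\rho$, if there is a next input token $a$ and $A$ holds $h(a)-1$ tokens; otherwise $\lambda$. Then accept.
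\end{enumerate}
\end{alg}

\begin{lem}\label{lem:alg}
For fixed $k$, Algorithm \ref{alg} runs in linear time. It accepts exactly the members of $S_k$, and generates each by its canonical codeword.
\end{lem}
\pf
By Lemma \ref{lem:width}, step (1) rejects no member of $S_k$. The orders $<$ and $\lhd$ are the transitive closures of the two edge relations of $G(\sigma)$, so $\mathrm{Least}$ translates into a formula about $G(\sigma)$. At most one tuple satisfies it, so steps (1) and (2) take linear time. Step (3) follows the two subwords in the proof of Lemma \ref{lem:profile}, and makes each $\mu$ as early as possible. It therefore produces the canonical codeword.
\epf

\section{The basis}\label{sec:basis}

Let $k$ be finite, and let $\beta\in\mathcal B_k$ have length $n+1$. Deleting the token $n+1$ leaves some $\sigma\in S_k$. This token is not the last entry of $\beta$, since $\sigma\oplus1\in S_k$. The \emph{basis word} of $\beta$ is the canonical codeword of $\sigma$, with a bar on the $\mu$ of the entry that follows $n+1$ in $\beta$. It has length $3n$ and determines $\beta$. For example, $51234\in\mathcal B_2$ has basis word $\rho\lambda\bar\mu(\rho\lambda\mu)^3$.

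\begin{lem}\label{lem:basis}
One can construct a deterministic pushdown automaton $\mathcal N_k$ that accepts exactly the basis words of the members of $\mathcal B_k$.
\end{lem}
\pf
Any canonical codeword with exactly one barred $\mu$ describes a permutation with one extra token. Represent the extra token by the barred position. It is last in the order $<$, and in the order $\lhd$ it comes immediately before the token output at that position. So, as in Lemma \ref{lem:canon}, both orders of the enlarged permutation are defined by formulas about the word. Substitute them into the sentence for $\mathcal B_k$ from Lemma \ref{lem:formula}, and apply Theorem \ref{thm:AM}.
\epf

Next we show that the pushdown store is needed. As in \cite{EG}, we use a chain of forced moves, but our chain leaves more and more tokens on $B$.

\begin{lem}\label{lem:deep}
If $4\le k\le\infty$, then members of $\mathcal B_k$ contain arbitrarily long decreasing subsequences.
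\end{lem}
\pf
Fix $m\ge1$, and put $N=3m+4$ and
\[
K=\{1,3,3m+2\}\cup\{4,7,\ldots,3m+1\}.
\]
Take tokens $z_1,\ldots,z_N$, tokens $y_j$ for $j\in K$, and tokens $p_j,q_j$ for $1\le j\le N-2$. The input order is $z_1z_2y_1$, followed by
\[
z_{j+2}\,y_{j+1}\,p_j\,q_j\qquad(j=1,\ldots,N-2),
\]
where $y_{j+1}$ is omitted if $j+1\notin K$. The output order is
\[
p_1z_1q_1\ \ p_2z_2q_2\ \cdots\ p_{N-2}z_{N-2}q_{N-2}\ \ z_{N-1}z_N,
\]
followed by the $y_j$ in decreasing order of $j$. Call this permutation $\sigma$.

\emph{The permutation $\sigma$ is not in $S_\infty$.} Suppose some run generates it. Call $j$ a \emph{cut} if $z_j\prec z_{j+1}$.

Let $j\le N-2$ be a cut. Then $z_j$ is on $B$ before $z_{j+1}$ enters. It stays there until after $z_{j+2}$ enters, because $p_j\lhd z_j$. Meanwhile no token that is output after $z_j$ can be transferred. So $z_{j+1}$, $y_j$ (if present) and $z_{j+2}$ are on $A$ together. Hence $j+1$ is not a cut. Also $j\notin K$, since otherwise $z_{j+2}\prec y_j\prec z_{j+1}$, which violates \eqref{eq:K}.

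For $j\le N-3$, one of $j,j+1,j+2$ is a cut. Otherwise $z_{j+2}$ is still on $A$ when $z_{j+3}$ enters, so $q_j\prec z_{j+2}\prec z_j$, which again violates \eqref{eq:K}.

Since $1,3\in K$, it follows that $2$ is a cut. If $3i-1$ is a cut with $i\le m$, then $3i$ and $3i+1$ are not, so $3i+2$ is. By induction $3m+2$ is a cut, contrary to $3m+2\in K$.

\emph{For $1\le i\le m$, deleting $y_{3i+1}$ gives a member of $S_4$.} Divide $z_1,\ldots,z_N$ into batches, which end at the indices
\[
2,5,\ldots,3i-1,\quad 3i+1,\quad 3i+3,3i+6,\ldots,3m+3,\quad N.
\]
None of these is the index of a remaining $y$. Every batch but the last has two or three members.

First input $z_1,z_2,y_1$. Then, in round $j=1,\ldots,N-2$, take four steps: input $z_{j+2}$ together with $y_{j+1}$ if present, send $p_j$ straight through, output $z_j$, and send $q_j$ straight through. After the initial inputs and after each step, if $B$ holds no $z$, transfer the $y$ on top of $A$ if there is one, and then transfer the batch on $A$ if it is complete.

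The first batch is transferred at once. Consider a later batch $z_a,\ldots,z_b$ with $b\in\{a+1,a+2\}$, and suppose the previous batch is on $B$ when $z_a$ enters. That batch finishes leaving in round $a-1$. At that moment $A$ holds just $z_a,z_{a+1}$ and possibly $y_a$, since $y_{a-1}$ is absent. So $y_a$ is transferred immediately. The batch follows immediately if $b=a+1$, and after the first step of round $a$ if $b=a+2$. In both cases it is on $B$ before $z_a$ is required and before $z_{b+1}$ enters. The stack $A$ never holds more than four tokens. At the end, output $z_{N-1}$, transfer and output $z_N$, and output the $y$s, which lie on $B$ in the required order.

So $\sigma$ contains a member of $\mathcal B_k$, and any such subpermutation includes the decreasing subsequence $y_{3m+1}\cdots y_7y_4$.
\epf

Lemmas \ref{lem:canon}, \ref{lem:alg}, \ref{lem:basis} and \ref{lem:deep} now give the extension of Elder's theorem.

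\begin{thm}\label{thm:main}
Let $k$ be finite and let $\sigma$ be a permutation. The following are equivalent.
\begin{enumerate}
\item $\sigma$ can be generated by a stack of depth $k$ and an infinite stack.
\item $\sigma$ is accepted by Algorithm \ref{alg}, which runs in linear time.
\item $\sigma$ avoids every permutation described by a word that $\mathcal N_k$ accepts.
\end{enumerate}
The canonical codewords and the basis words form deterministic context-free languages, computable from $k$ and in bijection with $S_k$ and $\mathcal B_k$. Both sets have algebraic generating functions. For $k\ge4$ the language of basis words is not regular.
\end{thm}
\pf
The equivalences and the two languages come from Lemmas \ref{lem:canon}, \ref{lem:alg} and \ref{lem:basis}. Algebraicity follows from Theorem \ref{thm:BD}.

Suppose a deterministic finite automaton accepts the basis words. Two prefixes of basis words that lead to the same state leave $B$ at the same height, because they have a common completion. So the height of $B$ is bounded over all basis words. But the tokens of a decreasing subsequence are all in the stacks at once, and at most $k$ of them are on $A$. For $k\ge4$ this contradicts Lemma \ref{lem:deep}.
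\epf

\section{Counting}\label{sec:count}

Let $2\le k\le\infty$, and put $F_k(x)=\sum_{n\ge1}s_k(n)x^n$ and $r_k=1/\gamma_k$.

A \emph{block} of a permutation is a set of entries that is contiguous in both position and value. A \emph{context} $c$ is a permutation with one distinguished entry, the \emph{hole}, which we underline. Its \emph{size} $|c|$ is the number of other entries. If $\tau$ is a permutation or a context, $c[\tau]$ is the result of replacing the hole by a block order isomorphic to $\tau$.

A context is \emph{admissible} (for $k$) if it is generated by a $k$-codeword $u\diamond v$, where $\diamond=\rho\lambda\mu$ carries the hole straight through. When $k$ is finite we also require that $A$ be empty after $u$. If $c$ is admissible and $\tau\in S_k$, then $c[\tau]\in S_k$, as we see by replacing $\diamond$ with a codeword for $\tau$. In the same way, $c[d]$ is admissible when the contexts $c$ and $d$ are. The converse also holds, since deleting entries other than the hole preserves admissibility.

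The context $f=\underline2413$ is admissible, with codeword $\rho\lambda\diamond\rho\rho\lambda\mu\mu\lambda\mu$. A context is \emph{framed} if it has the form $c[f]$. A framed context is \emph{primitive} if it is not $c[d]$ with both $c$ and $d$ framed.

\begin{lem}\label{lem:unique}
Let $p,q$ be primitive. If $p[\tau]=q[\tau']$ and the blocks $\tau,\tau'$ share an entry, then $p=q$ and the blocks coincide. Hence every framed context is uniquely of the form $p_1[p_2[\cdots[p_N]\cdots]]$ with each $p_i$ primitive.
\end{lem}
\pf
The block $\tau$ lies in a block $T=f[\tau]$. The three other entries of $T$ follow $\tau$; call them $e_4,e_1,e_3$ after their values in $f$. Suppose a block $I$ meets $\tau$ and is not contained in it. By contiguity of values, $I$ contains $e_1$ or $e_3$. It then contains $e_4$ by position, $e_3$ by value, $e_1$ by position, and all of $\tau$ by value. So $I\supseteq T$. The same holds for $\tau'$ and $T'=f[\tau']$.

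If the blocks $\tau,\tau'$ differ, we may assume that $\tau\not\subseteq\tau'$. Then $\tau\supseteq T'$, so $\tau=d[\tau']$ with $d$ framed. This gives $q=p[d]$, a contradiction.

A factorization into primitives exists by induction on size. It is unique by the first part, because the blocks involved share the hole.
\epf

Let $M_k(x)$ count the admissible contexts by size, and let $P_k(x)$ count the admissible primitive ones. Lemma \ref{lem:unique} gives
\begin{equation}\label{eq:free}
1+x^3M_k(x)=\frac1{1-P_k(x)}.
\end{equation}
There are at most $(n+1)s_k(n+1)$ admissible contexts of size $n$, so $M_k(x)$ converges for $0<x<r_k$. Therefore
\begin{equation}\label{eq:P}
P_k(r_k)\le1.
\end{equation}

For every permutation $\tau$, the context $f\oplus\tau$ is primitive. Indeed, if it were $c[d]$ with $c,d$ framed, the block $d$ would contain the least entry, whereas the frame of $c$ puts an entry below $d$. This context is admissible exactly when $\tau\in S_k$. So $P_k(x)-x^3F_k(x)$ has nonnegative coefficients.

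\begin{lem}\label{lem:point}
For $0<x\le1$ we have $xF_\infty'(x)\le M_\infty(x)$, and $xF_k'(x)\le kx^{-k}M_k(x)$ when $k$ is finite.
\end{lem}
\pf
The series $xF'_k(x)$ counts pairs $(\sigma,j)$ with $\sigma\in S_k$ and $j$ a token of $\sigma$. Write a codeword for $\sigma$ as $uv$, where $v$ begins by inputting $j$. If $k=\infty$, the context generated by $u\diamond v$ is admissible and determines $(\sigma,j)$.

If $k$ is finite, let $h<k$ be the height of $A$ after $u$. The word $u(\lambda\mu)^h\diamond\rho^hv$ generates an admissible context of size $|\sigma|+h$, whose hole has value $j$. Each token on $A$ has been split into two copies. The first is input as the original was, and the second is output as the original was. The first copies are the $h$ entries just before the hole, and the second copies are the $h$ values just above it, paired in reverse order. So the context and $h$ together determine $(\sigma,j)$.
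\epf

\begin{lem}\label{lem:asym}
If $2\le k<\infty$, then $P_k(r_k)=1$ and $s_k(n)\sim c_k\gamma_k^nn^{-3/2}$ for some $c_k>0$.
\end{lem}
\pf
We drop the subscript $k$. By Lemma \ref{lem:canon} and Theorem \ref{thm:BD}, there is a $q$ such that $s(n)\sim C_\ell\gamma^nn^{\alpha_\ell}$ on each class $n\equiv\ell\pmod q$, with $C_\ell>0$ and $\alpha_\ell\ge-3/2$. Since $s(n)$ is nondecreasing, all the $\alpha_\ell$ equal one number $\alpha$. It follows that $F'(x)\to\infty$ as $x\to r$. By Lemma \ref{lem:point} and \eqref{eq:free}, $P(r)=1$.

Since $P(x)-x^3F(x)$ has nonnegative coefficients, $F(r)$ is finite and
\[
1-P(x)=P(r)-P(x)\ge x^3\bigl(F(r)-F(x)\bigr).
\]
Together with Lemma \ref{lem:point} and \eqref{eq:free}, this shows that $(F(r)-F(x))F'(x)$ is bounded for $r/2\le x<r$. Integrating from $x$ to $r$ gives
\[
F(r)-F(x)=O\bigl(\sqrt{r-x}\bigr).
\]
For $x=r(1-1/N)$, the left side is at least $(1-e^{-1})\sum_{n=N}^{2N}s(n)r^n$, which has order $N^{\alpha+1}$. So $\alpha\le-3/2$, and hence $\alpha=-3/2$.

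It remains to show that the $C_\ell$ are equal. Fix $J$ and let $n>2J$. Consider the permutations $p[\tau]$ of length $n$, where $p$ is admissible and primitive, $|p|\le J$, and $\tau\in S_k$. Any two of the blocks $\tau$ occupy a common position, so by Lemma \ref{lem:unique} these permutations are distinct. Thus $s(n)\ge\sum_{|p|\le J}s(n-|p|)$. Letting $n\to\infty$ in the class $\ell$, and then $J\to\infty$, we get
\[
C_\ell\ge\sum_pr^{|p|}C_{\ell-|p|},\qquad\text{where }\sum_pr^{|p|}=P(r)=1.
\]
So if $C_\ell$ is the least of the constants, then $C_{\ell-|p|}=C_\ell$ for every $p$. The contexts $f$ and $f\oplus1$ have sizes $3$ and $4$, so all the constants are equal.
\epf

\begin{lem}\label{lem:strict}
If $2\le k<\infty$, then $\gamma_k<\gamma_{k+1}$.
\end{lem}
\pf
Let $\tau=(2k+1)\,1\,2\cdots(2k)$. With depth $k+1$ we can generate $\tau$ by transferring $1,\ldots,k$ as one batch, and holding $k+1,\ldots,2k$ on $A$ while $2k+1$ passes. With depth $k$, at least $k+1$ tokens would be on $B$ when $2k+1$ enters. They must have been transferred in decreasing order, so they were all on $A$ together, which is impossible.

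So $f\oplus\tau$ is admissible for $k+1$ but not for $k$, and $P_{k+1}(r_k)>P_k(r_k)=1$. By \eqref{eq:P}, $r_{k+1}<r_k$.
\epf

\section{Two infinite stacks}\label{sec:inf}

We first bound the rate at which $\gamma_k$ approaches $\gamma_\infty$. We use a theorem of Lipton and Tarjan \cite{LT}: there is an absolute constant $C$ such that, from any planar graph on $N$ vertices, one can delete at most $CN/\sqrt k$ vertices and leave components with at most $k$ vertices each.

\begin{lem}\label{lem:rate}
$\gamma_\infty-\gamma_k=O(k^{-1/2}\log k)$.
\end{lem}
\pf
Let $w$ be a codeword for some $\sigma\in S_\infty$ of length $n$. Place its $3n$ positions along a path. Join each $\rho$ to its $\lambda$ by an arc above the path, and each $\lambda$ to its $\mu$ by an arc below. This graph is planar, so we may delete vertices as in the theorem. Call a token \emph{lost} if one of its positions is deleted. The number $m$ of lost tokens is at most $3Cn/\sqrt k$.

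The letters of the lost tokens cut $w$ into $3m+1$ segments, some possibly empty. Collect into \emph{groups} the segments that are connected by arcs. A nonempty group lies in one component, so its letters spell a codeword of length at most $k$. Let $\sigma'$ be the direct sum of the permutations generated by the groups, in the order of their first segments. Then $\sigma'\in S_k$ has length $n-m$. Record the following further data.
\begin{itemize}
\item The word formed by the lost letters. There are at most $3^{3m}$ choices.
\item The partitions of the segments generated by the upper arcs and by the lower arcs. Both are noncrossing, so there are at most $16^{3m+1}$ choices.
\item The number of $\rho$s and of $\mu$s in each segment. There are at most $\binom{n+3m}{3m}^2$ choices.
\end{itemize}
These data tell us which input places and which output places belong to each group, and which belong to the lost tokens. Within each group the places are paired by a summand of $\sigma'$, and the lost places are paired by the lost word. So $\sigma$ is determined, and
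\[
s_\infty(n)\le\gamma_k^n\sum_{m\le3Cn/\sqrt k}3^{3m}\,16^{3m+1}\binom{n+3m}{3m}^2 .
\]
Taking $n$th roots and using $\binom ab\le(ea/b)^b$, we obtain $\log\gamma_\infty\le\log\gamma_k+O(k^{-1/2}\log k)$. Since $\gamma_k\le\gamma_\infty\le27$, the result follows.
\epf

The implied constant is effective. The proof uses only direct sums of members of $S_\infty$ of length at most $k$, and these have a computable rational generating function. So $\gamma_\infty$ is a computable real number.

Now we show that the equality $P_k(r_k)=1$ fails for $k=\infty$. A context may have two codewords that hold the same token on different stacks. When $A$ is unbounded, we can make such choices visible in the output at a fixed total cost. So \eqref{eq:P} must leave room to count one context twice.

\begin{lem}\label{lem:shift}
Let $r=r_\infty$. Then $P_\infty(r)\le1-r^4$, and
\[
\sum_nn\,s_\infty(n)\,\gamma_\infty^{-n}\le\gamma_\infty^7 .
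\]
\end{lem}
\pf
Fix $J\ge4$. Form a set $Q$ by choosing one codeword $u\diamond v$ for each admissible primitive context of size at most $J$, with one exception. The context $\underline35241$ is framed, and it is primitive because its size is less than $6$. For it we choose the two codewords
\[
\rho\,u_f\diamond v_f\,\lambda\mu\qquad\text{and}\qquad\rho\lambda\,u_f\diamond v_f\,\mu,
\]
where $u_f\diamond v_f$ generates $f$. When the hole passes, the first token is on $A$ in one of these words and on $B$ in the other.

Take a sequence $u_1\diamond v_1,\ldots,u_N\diamond v_N$ of members of $Q$. Put $U=u_1\cdots u_N$, $V=v_N\cdots v_1$ and $m=3J$, and define
\[
W=\rho^m\,U\diamond(\lambda\mu)^m\,V .
\]
This is a codeword, since both stacks have the same heights at the start of $V$ as they do in $U\diamond V$. \emph{We claim that the context generated by $W$ determines the sequence.}

Call a token \emph{open} if it is input before the hole and output after it. For an open token $z$, let $i(z)$ be the number of open tokens input no later than $z$, and let $o(z)$ be the number output no earlier than $z$. Both numbers can be read from the context.

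Suppose $u_j$ adds $a_j$ tokens to $A$ and $b_j$ tokens to $B$, so that $a_j+b_j\le J$. Write $\bar a_j=a_1+\cdots+a_j$ and $\bar b_j=b_1+\cdots+b_j$. At the start of $v_j$ the stacks have heights $\bar a_j$ and $\bar b_j$, and hold only open tokens. Of these, $v_j$ outputs the top $a_j$ of $A$ and the top $b_j$ of $B$. Consider where an open token $z$ lies when the hole passes.

\medskip\noindent\textbf{Case: $z$ is on $B$.}
If $z$ was input during $u_j$, then it is output during $v_j$. So $i(z)>m+\bar a_{j-1}+\bar b_{j-1}$ and $o(z)\le\bar a_j+\bar b_j$. Hence $i(z)-o(z)>m-J=2J$.

\medskip\noindent\textbf{Case: $z$ is on $A$, at height $t$.}
Suppose $z$ was input during $u_j$, and take $j=1$ if it is one of the first $m$ tokens. Then $i(z)\le t+\bar b_j$. Since $t>\bar a_{j-1}$, the token $z$ is output by the end of $v_j$, and so before the bottom $\bar b_{j-1}$ tokens of $B$. A token beneath $z$ on $A$ can be output before $z$ only if both are output in the same factor $v_l$, and there are fewer than $J$ such tokens. So $o(z)>t-J+\bar b_{j-1}$. Hence $i(z)-o(z)<J+b_j\le2J$.

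\medskip
The context therefore reveals which open tokens are on $A$. Call them $z_1<\cdots<z_{m+a}$, where $a=\bar a_N$. In the run $U\diamond V$, the token at height $t$ on $A$ is $z_{m+t}$ rather than $z_t$. So we obtain the output of $U\diamond V$ from that of $W$ by deleting the $m$ entries just after the hole, and then writing $z_{m+t}$ in place of $z_t$ for $1\le t\le a$.

We now know the context generated by $U\diamond V$, and which of its open tokens are on $A$. Lemma \ref{lem:unique} gives its primitive factors. For each factor equal to $\underline35241$, the stack holding its first token tells us which of the two codewords was used. This proves the claim.

It follows that there are at most $(n+m+1)s_\infty(n+m+1)$ sequences of total size $n$. Their generating function is $1/(1-Q(x))$, where
\[
Q(x)=x^4+\sum_{|p|\le J}x^{|p|}
\]
and $p$ runs over the admissible primitive contexts. This series must converge for $0<x<r$, so $Q(r)\le1$. Letting $J\to\infty$ gives $P_\infty(r)\le1-r^4$. Then $M_\infty(r)\le r^{-7}$ by \eqref{eq:free}, and Lemma \ref{lem:point} completes the proof.
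\epf

We can now say exactly which depths admit a context-free encoding.

\begin{thm}\label{thm:count}
Let $2\le k\le\infty$. The following are equivalent.
\begin{enumerate}
\item $k$ is finite.
\item For some $d\ge1$, there is an unambiguous context-free language with exactly $s_k(n)$ words of length $dn$ for every $n\ge1$.
\item $s_k(n)\sim c_k\gamma_k^nn^{-3/2}$ for some $c_k>0$.
\item $\sum_nn\,s_k(n)\gamma_k^{-n}$ diverges.
\end{enumerate}
The numbers $\gamma_2<\gamma_3<\cdots$ are algebraic, and $\gamma_\infty-\gamma_k=O(k^{-1/2}\log k)$.
\end{thm}
\pf
Statement (1) implies (2) by Lemma \ref{lem:canon}, and (3) by Lemma \ref{lem:asym}. Clearly (3) implies (4). If (2) holds, then Theorem \ref{thm:BD} gives $s_k(n)\sim C\gamma_k^nn^\alpha$ with $\alpha\ge-3/2$ along an arithmetic progression, so (4) holds. By Lemma \ref{lem:shift}, (4) implies (1).

For finite $k$, the number $r_k$ is a singularity of a series algebraic over $\mathbb Q(x)$, so $\gamma_k$ is algebraic. The remaining assertions are Lemmas \ref{lem:strict} and \ref{lem:rate}.
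\epf

\end{document}
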